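\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Sampling and interpolation for irregular weights]
{Sampling and interpolation in Bergman and Fock spaces with irregular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

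\begin{abstract}
We describe by densities the sampling and interpolation sets for the Bergman spaces $A^p_h(\D)$, $0<p<\infty$, for every radial subharmonic weight $h$, with no smoothness, growth or doubling condition. The description extends to non-radial weights on simply connected domains whose local scale obeys a weak minimum principle. An example shows that it fails for general non-radial weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\CC$ be a simply connected domain; the main cases are the unit disc $\D$ and the plane. Given $h$ subharmonic in $\Omega$ and $0<p\le\infty$, we write $A^p_h(\Omega)$ for the space of analytic functions with
$$
\|f\|_{p,h}=\|fe^{-h}\|_{L^p(\Omega,dm)}<\infty,
$$
$m$ being area measure. Put $\mu=\Delta h$. Following Christ \cite{Ch}, we measure the local scale of the weight by
$$
\rho(z)=\sup\{r:\cD(z,r)\subset\Omega,\ \mu(\cD(z,r))\le\kappa\}.
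$$
Here $\cD(z,r)$ is the open disc with center $z$ and radius $r$, $\kappa=1/p$ for $p<\infty$, and $\kappa=1$ for $p=\infty$. We always suppose that $0<\rho<\infty$. This is so if $\mu$ has no atoms and, when $\Omega=\CC$, has infinite mass. We abbreviate $\cD_t(z)=\cD(z,t\rho(z))$, and write $\widehat v(z)$ for the mean of a function $v$ over $\cD_{1/2}(z)$.

For a function $a$ on a set $\Gamma\subset\Omega$ let
$$
\|a\|_{p,h,\Gamma}=\bigl\|ae^{-\widehat h}\rho^{2/p}\bigr\|_{\ell^p(\Gamma)}.
$$
We call $\Gamma$ a \emph{sampling set} if $\|f\|_{p,h}\asymp\|f\|_{p,h,\Gamma}$ on $A^p_h(\Omega)$. We call it an \emph{interpolation set} if each $a$ of finite norm is the restriction of some $f\in A^p_h(\Omega)$ with $\|f\|_{p,h}\lesssim\|a\|_{p,h,\Gamma}$.

For the weights treated below, $e^{\widehat h(z)}\rho(z)^{-2/p}$ is comparable to the norm of evaluation at $z$ (see \eqref{E} and Lemma~\ref{peak}). Hence for $p=2$ we are asking when normalized reproducing kernels form a frame or a Riesz sequence. For regular weights $\widehat h=h+O(1)$ and $\rho^{-2}\asymp\Delta h$, and the definitions are the customary ones.

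Density theorems were proved by Seip and Wallst\'en \cite{S,SW} for the classical Fock spaces, and by Seip \cite{S1} for the standard Bergman spaces. They were extended to $\Delta h\asymp1$ in the plane and to $\Delta h\asymp(1-|z|)^{-2}$ in the disc (see \cite{BO,OS,SB}), and to doubling measures $\mu$ in the plane by Marco, Massaneda and Ortega-Cerd\`a \cite{MMO}.

Borichev, Dhuez and Kellay \cite{BDK} treated weights of fast growth for $1\le p\le\infty$. Their $h$ is radial and $C^2$, and the function $(\Delta h)^{-1/2}$ decreases, has derivative tending to $0$, and satisfies one of two further regularity conditions. Recently Hu, Wang and Zeng \cite{HWZ} proved that strict density inequalities are necessary for non-radial weights in the unit ball of $\CC^n$ with Hessian comparable to that of $(1-|z|^2)^{-\beta}$. In all these works $\mu$ is doubling, at least locally.

Our purpose is to do without such regularity. For $p<\infty$ we treat \emph{all} radial subharmonic weights in the disc. For non-radial weights we need one geometric condition on $\rho$, and we show that it cannot be omitted. A new feature is that the metric $|dz|/\rho$ may be hyperbolic in some regions and flat in others, so that the critical density may depend on $p$ however fast $h$ grows.

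As in Berndtsson and Ortega-Cerd\`a \cite{BO} and Luecking \cite{Lu}, we reduce both problems to the operator $\db$. We then determine exactly the weights for which $\db$ is onto or bounded below (Theorem~\ref{dbar}). To do so we cut $\Omega$ into simply connected cells, use the Riemann map of each cell, and average over many cuttings, a device familiar in metric geometry. Strict inequalities come from stability under perturbations, an idea due to Beurling \cite{B}; see also \cite{OS,GHOR}. Densities defined by Green functions or harmonic measure were used earlier in \cite{OS2,SV,O}.

The results are stated in Section~\ref{mr}. Sections~\ref{loc} and \ref{den} contain the geometry and the potential theory, and Section~\ref{sdb} deals with $\db$ and with peak functions. Separated sets are discussed in Section~\ref{sep}, and the general theorems are proved in Section~\ref{main}. Section~\ref{rad} treats radial and slowly varying weights, and Section~\ref{ex} gives the counterexample.

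Some cases remain outside our scope. For $p=\infty$ we need a lower bound on $\mu$, which excludes $H^\infty$. We do not consider non-subharmonic $h$, such as those of the small Bergman spaces in \cite{S3}. Nor do we claim that our geometric condition is necessary for each individual weight.

\section{Main results}\label{mr}

Let $d$ be the path distance of the metric $|dz|/\rho(z)$, and let $B(z,R)$ be its open balls. Our hypothesis says that $\rho$ has no deep isolated wells:
\begin{itemize}
\item[(M)] for every $\ell$ there is $c(\ell)>0$ such that $\min_{\overline V}\rho\ge c(\ell)\min_{\partial V}\rho$ for each domain $V\Subset\Omega$ with $\diam V\le\ell\min_{\partial V}\rho$.
\end{itemize}
Diameters are Euclidean. For $p<\infty$ we call $h$ \emph{admissible} if (M) holds. For $p=\infty$ we require in addition that $\widehat h-h$ be bounded and that
\begin{equation}\label{inf}
\inf_{z\in\Omega}\mu(B(z,R))>0\quad\text{for some }R.
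\end{equation}
The weights of \cite{S,S1,BO,OS,MMO,BDK} with $h$ subharmonic satisfy (M).

A set $\Gamma$ is \emph{separated} if $|\lambda-\lambda'|\ge c\rho(\lambda)$ for some $c>0$ and all distinct $\lambda,\lambda'\in\Gamma$.

For a domain $U\Subset\Omega$ and $z\in U$, let $\omega_{U,z}$ be harmonic measure. Let $G_{U,z}$ be the Green function, with singularity $\log(1/|\zeta-z|)$ and extended by $0$ off $U$. Put $\av v_{U,z}=\int v\,d\omega_{U,z}-v(z)$, and
$$
N_\Gamma(U,z)=\sum_{\lambda\in\Gamma}\widehat{G_{U,z}}(\lambda),\qquad
H(U,z)=\Bigl\langle\widehat h+\frac1p\log\frac1\rho\Bigr\rangle_{U,z}.
$$
Choose domains $U(z,R)$ with $B(z,R)\subset U(z,R)\subset B(z,R')$, where $R'$ depends on $R$ only; the balls themselves will do. For separated $\Gamma$ define
\begin{align*}
D^-(\Gamma)&=\liminf_{R\to\infty}\,\inf_{z\in\Omega}\frac{N_\Gamma(U(z,R),z)}{H(U(z,R),z)},\\
D^+(\Gamma)&=\limsup_{R\to\infty}\,\sup_{z\in\Omega}\frac{N_\Gamma(U(z,R),z)}{H(U(z,R),z)}.
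\end{align*}
For admissible $h$ the denominators tend to $\infty$ uniformly in $z$, and $D^\pm$ do not depend on the choice of the domains (Corollary~\ref{dens}). If $h=-\alpha\log(1-|z|^2)$, $\alpha\ge0$, and the domains are hyperbolic discs, then $D^\pm$ are the densities of \cite{S1} divided by $\alpha+1/p$.

\begin{thm}\label{samp}
Let $h$ be admissible. For $0<p<\infty$, a set $\Gamma$ is sampling for $A^p_h(\Omega)$ if and only if it is a finite union of separated sets and has a separated subset $\Gamma^*$ with $D^-(\Gamma^*)>1$. For $p=\infty$ the same is true without the first condition.
\end{thm}

\begin{thm}\label{intp}
Let $h$ be admissible, $0<p\le\infty$. The interpolation sets for $A^p_h(\Omega)$ are precisely the separated sets with $D^+(\Gamma)<1$.
\end{thm}

\begin{thm}\label{radial}
Let $h$ be radial and subharmonic, $h(0)>-\infty$. Suppose that $\Omega=\D$, or that $\Omega=\CC$ and $\rho(r)=o(r)$ as $r\to\infty$. Then {\rm(M)} holds and $\widehat h-h$ is bounded. Thus Theorems~\ref{samp} and \ref{intp} apply for all $0<p<\infty$, and for $p=\infty$ under \eqref{inf}.
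\end{thm}

For instance, $\mu$ may be carried by a sparse sequence of circles. On large balls between the circles only the term $\frac1p\log\frac1\rho$ contributes to $H$. In the plane, $\rho(r)=o(r)$ holds whenever $\Delta h\ge1$. Some such condition is needed there, since for $h=(\log^+|z|)^2$ there are Riesz bases of reproducing kernels \cite{BL}.

When the scale varies slowly, one may count points in discs. Below, $z\to\partial\Omega$ means that $z$ leaves every compact subset of $\Omega$.

\begin{thm}\label{flat}
Let $\Omega$ be $\D$ or $\CC$, $0<p\le\infty$, and $d\mu\asymp\varrho^{-2}dm$ with $\varrho$ positive and continuous. Suppose that for each $R$, as $z\to\partial\Omega$, the disc $\cD(z,R\varrho(z))$ eventually lies in $\Omega$ and $\varrho/\varrho(z)\to1$ uniformly on it. Then $h$ is admissible, $\rho\asymp\varrho$, and in Theorems~\ref{samp} and \ref{intp} one may replace $D^-$ and $D^+$ by
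$$
d^-(\Gamma)=\liminf_{R\to\infty}\liminf_{z\to\partial\Omega}
\frac{2\pi\card(\Gamma\cap\cD(z,R\varrho(z)))}{\mu(\cD(z,R\varrho(z)))}
$$
and by the corresponding upper limit $d^+(\Gamma)$.
\end{thm}

For $\Delta h=\varrho^{-2}$ this gives the sampling and interpolation theorems of \cite{BDK}, with their threshold $1/2$ for $\card/R^2$. Radial symmetry, monotonicity and the two further conditions are gone, and $p<1$ is allowed. The theorem also covers the weights of Hu, Lv and Schuster \cite{HLS} and the one-dimensional weights of \cite{HWZ}.

Finally, the description does not extend to all subharmonic weights, not even to smooth and locally doubling ones.

\begin{thm}\label{counter}
There are a Lipschitz function $0<\varrho\le(1-|z|)^2$, weights $h_1,h_2\in C^\infty(\D)$, and a separated set $\Gamma$ such that
$$
\Delta h_1\asymp\Delta h_2\asymp\varrho^{-2},\qquad
\lim_{|z|\to1}\frac{\Delta h_1(z)}{\Delta h_2(z)}=1,
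$$
and $\Gamma$ is an interpolation set for $A^2_{h_1}(\D)$ but not for $A^2_{h_2}(\D)$.
\end{thm}

So no density that ignores a factor $1+o(1)$ in $\Delta h$ can describe interpolation for all such weights.

\section{Local estimates and cells}\label{loc}

Until Section~\ref{rad}, $h$ is admissible. By its definition $\rho$ is $1$-Lipschitz. Hence $|\log\rho(\zeta)-\log\rho(z)|\le d(z,\zeta)$, $|\zeta-z|\le e^{d(z,\zeta)}\rho(z)$, and $\cD_{1/2}(z)\subset B(z,1)$.

The \emph{size} of a domain $V\Subset\Omega$ is $\diam V/\min_{\overline V}\rho$. Thus $B(z,R)\Subset\Omega$ has size at most $2e^{2R}$. The \emph{filling} $V^*$ is the complement of the unbounded component of $\CC\setminus V$. It is simply connected, $V^*\Subset\Omega$, $\diam V^*=\diam V$, and $\partial V^*\subset\partial V$. By (M), if $V$ has size at most $K$, then
\begin{equation}\label{fill}
\min_{\overline{V^*}}\rho\ge c(K)\min_{\overline V}\rho,
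\end{equation}
so the size of $V^*$ is bounded in terms of $K$.

Fix a maximal family of disjoint discs $\cD_{1/100}(z_j)$. The discs $\cD_{1/40}(z_j)$ cover $\Omega$, and the discs $\cD_{1/2}(z_j)$ have bounded overlap. Put $Q_j=\cD_{1/20}(z_j)$, and take a smooth partition of unity $\theta_j\in C_c^\infty(Q_j)$ with $\rho|\nabla\theta_j|+\rho^2|\nabla^2\theta_j|\lesssim1$. For $z\in\Omega$ and $E\subset\Omega$ set
$$
L=\sum_j\theta_j\log\rho(z_j),\qquad
\sigma_z=\sum_j\theta_j\,d(z,z_j),\qquad
\chi_E=\sum_{\cD_{1/10}(z_j)\cap E=\emptyset}\theta_j.
$$
These functions satisfy the same derivative bounds as $\theta_j$. Moreover, $L=\log\rho+O(1)$ and $|\sigma_z-d(z,\cdot)|\le1$. We have $\dist(\cdot,E)\ge\rho/21$ on the support of $\chi_E$, and $\chi_E=1$ near $\zeta$ if $\cD_{1/5}(\zeta)$ misses $E$.

Let $\cW$ be the class of real $\psi\in C^\infty(\Omega)$ with $\rho^2|\Delta\psi|$ bounded. In this section constants depend on $\psi$ only through this bound.

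\begin{lem}\label{local}
Let $\psi\in\cW$, and let $V$ be simply connected of size at most $K$.
\begin{itemize}
\item[(i)] There is $\Psi$ analytic in $V$ with $|\psi-\RE\Psi|+\rho|\nabla(\psi-\RE\Psi)|\le C_K$.
\item[(ii)] Every $g\in C^\infty(\Omega)$ splits in $V$ as $g=f+v$, with $f$ analytic and $\sup_V|v|e^{-\psi}\le C_K\sup_V|\rho\db g|e^{-\psi}$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), subtract from $\psi$ the potential $\frac1{2\pi}\int_V\log\frac{|\cdot-\zeta|}{\diam V}\Delta\psi(\zeta)\,dm(\zeta)$; the difference is harmonic in $V$. For (ii), take $v=e^\Psi\mathcal C(1_Ve^{-\Psi}\db g)$, where $\mathcal C$ is the Cauchy transform.
\end{proof}

Apply this to $D=\cD_t(z)$ with fixed $t\le1/2$. The sub-mean value property and the maximum principle give, for smooth $g$ and $0<q<\infty$,
\begin{align}
\sup_{\cD_{t/2}(z)}|g|e^{-\psi}&\lesssim\Bigl(\frac1{\rho(z)^2}\int_D|g|^qe^{-q\psi}dm\Bigr)^{1/q}+\sup_D|\rho\db g|e^{-\psi},\label{E}\\
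\sup_D|g|e^{-\psi}&\lesssim\sup_{\partial D}|g|e^{-\psi}+\sup_D|\rho\db g|e^{-\psi}.\label{max}
\end{align}
For analytic $f$ and $\zeta\in\cD_{1/4}(z)$, the Cauchy estimates give
\begin{equation}\label{lip}
\bigl||f(\zeta)|e^{-\psi(\zeta)}-|f(z)|e^{-\psi(z)}\bigr|\lesssim
\frac{|\zeta-z|}{\rho(z)^{1+2/p}}\|f1_{\cD_{1/2}(z)}\|_{p,\psi}.
\end{equation}
To treat all $p$ at once we use the quasinorm
$$
[g]_{p,\psi}=\Bigl\|\Bigl(\rho(z_j)^{2/p}\sup_{Q_j}|g|e^{-\psi}\Bigr)_j\Bigr\|_{\ell^p}.
$$
By \eqref{E}, for smooth $g$,
\begin{equation}\label{am}
\|g\|_{p,\psi}\lesssim[g]_{p,\psi}\lesssim\|g\|_{p,\psi}+[\rho\db g]_{p,\psi}.
\end{equation}

Next we regularize. Fix a smooth radial probability density $\eta$, positive in $\D$ and zero outside. Let $\eta_\zeta$ be its rescaling to the disc $\cD_{1/16}(\zeta)$, and put $k_\zeta=\eta_\zeta*\log|\cdot|-\log|\cdot-\zeta|$. This function vanishes off that disc. On the disc it is nonnegative, at most $\log(\rho(\zeta)/(16|\cdot-\zeta|))$, and within $O(1)$ of this bound. For subharmonic $v$ with $\nu=\Delta v/2\pi$, put
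$$
\widetilde v=v+\int k_\zeta\,d\nu(\zeta),\qquad\text{so that}\qquad
\Delta\widetilde v=2\pi\int\eta_\zeta\,d\nu(\zeta).
$$
If the masses $\nu(\cD_{1/2}(z))$ are bounded, then $\widetilde v\in\cW$.

\begin{lem}\label{reg}
{\rm(i)} We have $\widetilde h=\widehat h+O(1)$, and $\|f\|_{p,\widetilde h}\asymp\|f\|_{p,h}$ for analytic $f$.

{\rm(ii)} Let $\Gamma$ be separated, let $T$ be analytic in $\Omega$ with simple zeros exactly on $\Gamma$, and let $u=u_\Gamma$ be the regularization of $\log|T|$. Then $u\in\cW$ and $|T|e^{-u}\asymp\min(1,\dist(\cdot,\Gamma)/\rho)$.
\end{lem}

\begin{proof}
Part (ii) follows from the estimates on $k_\zeta$. For (i), let $\nu=\mu/2\pi$. On $\cD_{1/2}(a)$ we have
$$
0\le\widetilde h-h\le\int_{\cD_1(a)}\log\frac{2\rho(a)}{|\cdot-\zeta|}\,d\nu(\zeta).
$$
So the mean of $\widetilde h-h$ over $\cD_{1/2}(a)$ is bounded. The mean of $\widetilde h$ is $\widetilde h(a)+O(1)$, because $\widetilde h\in\cW$. This proves the first claim, and settles the case $p=\infty$.

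If $p<\infty$, then $p\,\nu(\cD_1(a))<1$, and Jensen's inequality gives
$$
\int_{\cD_{1/2}(a)}e^{p(\widetilde h-h)}dm\lesssim\rho(a)^2.
$$
Therefore $\|f\|_{p,\widetilde h}\le\|f\|_{p,h}\lesssim[f]_{p,\widetilde h}\lesssim\|f\|_{p,\widetilde h}$.
\end{proof}

\begin{lem}\label{cells}
For each $\delta>0$ there are $N$, $K$ and relatively closed sets $E_1,\dots,E_N\subset\Omega$ such that
\begin{itemize}
\item[(i)] the components of $\Omega\setminus E_i$ {\rm(}the cells{\rm)} are simply connected and have size at most $K$;
\item[(ii)] each disc $\cD_{1/2}(z)$ meets at most $\delta N$ of the sets $E_i$.
\end{itemize}
\end{lem}

\begin{proof}
Take $n>3/\delta$ and $N=n^2$. For $1\le i,j\le n$ put $t_{ik}=4^{kn+i}$, $k\in\Z$. Let $F_{ij}$ consist of all the level sets $\{\rho=t_{ik}\}$ together with, in each layer $\{t_{i,k-1}<\rho<t_{ik}\}$, the points where $\RE z/t_{ik}$ or $\IM z/t_{ik}$ belongs to $j+n\Z$.

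On $\cD_{1/2}(z)$ the function $\rho$ varies by a factor at most $3$. So this disc meets the level sets for at most one $i$. For any other $i$ it lies in one layer and has diameter less than the corresponding $t_{ik}$, so it meets $F_{ij}$ for at most two values of $j$. In all, it meets at most $3n$ of the sets $F_{ij}$.

The components $V$ of $\Omega\setminus F_{ij}$ have size at most $2n4^n$. By \eqref{fill} their fillings have bounded size. Fillings of disjoint domains are disjoint or nested. Hence each component of $\bigcup V^*$ is an increasing union of fillings, and is simply connected and of bounded size. The complements $\Omega\setminus\bigcup V^*\subset F_{ij}$ are the required sets.
\end{proof}

\section{Green densities}\label{den}

For a domain $U\Subset\Omega$ and $z\in U$ let
$$
\tau=\tau(U,z)=\frac1{2\pi}\int G_{U,z}\,\rho^{-2}dm.
$$
By Green's formula $\av\psi_{U,z}=\frac1{2\pi}\int G_{U,z}\Delta\psi\,dm$, so $|\av\psi_{U,z}|\lesssim\tau$ for $\psi\in\cW$. For simply connected $U$ we write $r_U(z)$ for the conformal radius. Recall that $\dist(z,\partial U)\le r_U(z)\le4\dist(z,\partial U)$.

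\begin{lem}\label{time}
{\rm(i)} If $U$ has size at most $K$, then $\tau\le C_K$.

{\rm(ii)} If $U\supset B(z,R)$, then $\tau\ge cR-C$.

{\rm(iii)} For $a\in U$ we have $G_{U,z}(a)\le5\sqrt\tau+\log^+\dfrac{\rho(a)}{2|a-z|}$.
\end{lem}

\begin{proof}
For (i) use $G_{U,z}\le\log(\diam U/|\cdot-z|)$. For (ii) use $R-2\le\av{\sigma_z}_{U,z}\lesssim\tau$.

(iii) After a change on a polar set, $G_{U,z}+\log|\cdot-z|$ is subharmonic in $\CC$. Let $M(r)$ be the mean of $G_{U,z}$ over the circle $|\zeta-a|=r$, and $r_0=\rho(a)/2$. Then $M(r)+\log\max(r,|a-z|)$ increases. Hence
$$
G_{U,z}(a)\le M(r_0)+\log^+\frac{r_0}{|a-z|},\qquad
M(r)\ge M(r_0)-\log\frac r{r_0}\quad(r\ge r_0).
$$
Since $\rho\le3r$ on the circle of radius $r\ge r_0$, we get $\tau\ge\frac19\int_{r_0}^\infty M(r)\,dr/r\ge M(r_0)^2/18$.
\end{proof}

Letting $a\to z$ in (iii), we obtain for simply connected $U$
\begin{equation}\label{robin}
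\log(r_U(z)/\rho(z))\le5\sqrt\tau.
\end{equation}
Integrating (iii), we obtain
\begin{equation}\label{ltime}
\int_{\cD_{1/2}(a)}G_{U,z}\,\rho^{-2}dm\lesssim1+\sqrt\tau,\qquad a\in\Omega.
\end{equation}

\begin{lem}\label{crit}
For $\psi\in\cW$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Delta(\psi+b)\ge\ve\rho^{-2}$ for some bounded $b\in\cW$ and some $\ve>0$.
\item[(b)] $\av\psi_{U,z}\ge\ve\tau(U,z)-C$ for some $\ve,C>0$ and all $U$, $z$.
\item[(c)] For some $K$, each $z\in\Omega$ lies in a domain $U$ of size at most $K$ with $\av\psi_{U,z}\ge1$.
\end{itemize}
The constants in these conditions control one another, given $\sup\rho^2|\Delta\psi|$.
\end{lem}

We write $\psi\succ0$ when these conditions hold.

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{time}(ii). Assume (c). For $\delta>0$ there is a smooth solution of
$$
\Delta b=\delta e^{-2L}b-\Delta\psi,\qquad|b|\le C/\delta.
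$$
Indeed, solve the Dirichlet problems on a smooth exhaustion of $\Omega$, use the constants $\pm C/\delta$ as barriers, and pass to the limit. Note that $\rho^2|\Delta b|$ is bounded independently of $\delta$.

Let $\beta=\inf b$. Choose $z$ with $b(z)<\beta+1/2$, and take $U$ from (c). Any two points of $U$ are joined by a chain of at most $C_K$ discs $Q_j$. On each $\cD_{1/2}(z_j)$ the nonnegative function $b-\beta$ is harmonic up to a bounded term. So Harnack's inequality gives $b\le\beta+C_1$ on $U$, with $C_1$ independent of $\delta$. Hence
$$
-\frac12<\av b_{U,z}\le\delta(\beta+C_1)\frac1{2\pi}\int G_{U,z}e^{-2L}dm-1.
$$
By Lemma~\ref{time}(i), $\beta+C_1\ge c/\delta$. For small $\delta$ we get $\beta\ge1$, and then $\Delta(\psi+b)\ge\delta e^{-2L}$.
\end{proof}

\begin{prop}\label{pos}
The function $\varphi=\widetilde h-L/p$ satisfies $\varphi\succ0$.
\end{prop}

\begin{proof}
Let $p=\infty$, and take $R$ from \eqref{inf}. The mass of $\Delta\widetilde h$ on $B(z,R+1)$ is bounded below. By Harnack's inequality, the Green function of $B(z,R+2)$ with pole $z$ is bounded below there too. So a positive multiple of $\widetilde h$ satisfies (c).

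Let $p<\infty$. Fix a point; after an affine change of variable it is $0$, and $\rho(0)=1$. Given $A$, it suffices to find $U\ni0$, of size bounded independently of the point, with
\begin{equation}\label{goal}
\av{\widetilde h}_{U,0}-\tfrac1p\av{\log\rho}_{U,0}\ge A.
\end{equation}

First, there is a constant $R\ge1$ such that
\begin{equation}\label{mass}
\cD(0,R)\subset\Omega\ \Longrightarrow\ \mu(\cD(0,R))\ge4\pi/p.
\end{equation}
Indeed, take $r_0>1/c(4)$ and $R=3^{13}r_0$. If \eqref{mass} fails, one of the annuli $\{r<|\zeta|<3r\}$, $r=3^kr_0$, $0\le k<13$, has mass at most $1/p$. Then $\rho\ge r$ on $|\zeta|=2r$, and (M) gives $\rho(0)\ge c(4)r>1$, a contradiction.

Now choose successively $R_1>2R$, $R_2$, $s<1/2$ and $s'$ so that
\begin{gather*}
2\log\frac{R_1}{2R}-\log(1+R_1)\ge pA,\qquad 2R_2=(8R_1)^2,\\
\frac12\log\frac1s-\log(1+R_2)\ge pA,\qquad s'=s\,c(2R_2/s).
\end{gather*}

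Suppose that the closure of $\cD(0,R_1)$ lies in $\Omega$ and that $\rho\ge s'$ on it. Take $U=\cD(0,R_1)$. By \eqref{mass}, $\Delta\widetilde h$ has mass at least $4\pi/p$ on $\cD(0,2R)$, so $\av{\widetilde h}_{U,0}\ge\frac2p\log\frac{R_1}{2R}$. Also $\rho\le1+R_1$ on $\partial U$. This gives \eqref{goal}.

Otherwise, let $U$ be the filling of the component of $\{\rho>s\}\cap\cD(0,R_2)$ containing $0$. By \eqref{fill}, $\rho\ge s'$ on $U$. So $U$ has bounded size and omits a point of modulus at most $R_1$. Hence
$$
\int\log(2|\zeta|)\,d\omega_{U,0}(\zeta)=\log(2r_U(0))\le\log(8R_1).
$$
The integrand is nonnegative, because $\cD(0,1/2)\subset U$. So the part of $\partial U$ on $|\zeta|=R_2$ has harmonic measure at most $1/2$. On this part $\rho\le1+R_2$, and on the rest $\rho=s$. Since $\av{\widetilde h}_{U,0}\ge0$, we again get \eqref{goal}.
\end{proof}

\begin{cor}\label{dens}
We have $H(U(z,R),z)\to\infty$ as $R\to\infty$, uniformly in $z$. For separated $\Gamma$ and $s>0$,
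$$
D^+(\Gamma)<s\iff s\varphi-u_\Gamma\succ0,\qquad
D^-(\Gamma)>s\iff u_\Gamma-s\varphi\succ0.
$$
\end{cor}

\begin{proof}
We have $H=\av\varphi+O(1)$, so $\ve\tau-C\le H\le C\tau+C$. The first claim follows from Lemma~\ref{time}(ii).

Next, $N_\Gamma=\av{u_\Gamma}+O(1)$. Indeed, the logarithmic potential of the difference between $\eta_\lambda\,dm$ and normalized area on $\cD_{1/2}(\lambda)$ is uniformly bounded and vanishes off that disc. So the sum of these potentials over $\Gamma$ is bounded.

If $s\varphi-u_\Gamma\succ0$, then (b) gives $sH-N_\Gamma\ge\ve'H-C$, whence $D^+(\Gamma)<s$. If $D^+(\Gamma)<s$, then the domains $U(z,R)$ verify (c) for some large $R$. The case of $D^-$ is the same.
\end{proof}

\section{The $\db$ equation and peak functions}\label{sdb}

For $\psi\in\cW$ and $0<p\le\infty$ consider two properties.
\begin{itemize}
\item[$S(p,\psi)$:] $[g]_{p,\psi}\lesssim[\rho\db g]_{p,\psi}$ for $g\in C_c^\infty(\Omega)$.
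\item[$I(p,\psi)$:] for each smooth $f$ with $[\rho f]_{p,\psi}<\infty$ there is a smooth $v$ with $\db v=f$ and $[v]_{p,\psi}\lesssim[\rho f]_{p,\psi}$.
\end{itemize}

\begin{thm}\label{dbar}
$S(p,\psi)$ holds if and only if $L/p-\psi\succ0$, and $I(p,\psi)$ holds if and only if $\psi-L/p\succ0$.
\end{thm}

\begin{lem}\label{dual}
If $1\le p\le\infty$ and $1/p+1/p'=1$, then $I(p,\psi)$ is equivalent to $S(p',L-\psi)$, with control of the constants.
\end{lem}

\begin{proof}
Put $\psi'=L-\psi$. Then $|\int fg\,dm|\lesssim[\rho f]_{p,\psi}[g]_{p',\psi'}$, and the factor $\rho$ may be moved from $f$ to $g$.

Suppose $I(p,\psi)$ holds, and let $g\in C_c^\infty$. Then
$$
\Bigl|\int fg\,dm\Bigr|=\Bigl|\int v\,\db g\,dm\Bigr|\lesssim[\rho f]_{p,\psi}[\rho\db g]_{p',\psi'}.
$$
Taking the supremum over $f$, we bound the $\ell^{p'}$ norm of the numbers $\rho(z_j)^{2/p'-2}\int_{\cD_{1/10}(z_j)}|g|e^{-\psi'}dm$ by $C[\rho\db g]_{p',\psi'}$. Now apply \eqref{E} with $q=1$.

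Conversely, under $S(p',\psi')$ the functional $\db g\mapsto-\int fg\,dm$ has norm at most $C[\rho f]_{p,\psi}$ with respect to $[\rho\db g]_{p',\psi'}$. Extend it to the weighted $\ell^{p'}$-sum (the $c_0$-sum if $p'=\infty$) of the spaces $C(\overline{Q_j})$. We obtain measures $v_j$ on $\overline{Q_j}$ such that the numbers $\rho(z_j)^{2/p-2}\int e^{-\psi}d|v_j|$ have $\ell^p$ norm at most $C[\rho f]_{p,\psi}$, and $v=\sum v_j$ satisfies $\db v=f$. Hence $v$ is smooth, and \eqref{E} with $q=1$ gives the estimate.
\end{proof}

The next lemma explains the term $L/p$. Its constant does not depend on the size of the domain.

\begin{lem}\label{layer}
Let $p<\infty$ and $\Delta(L/p-\psi)\ge\ve\rho^{-2}$. Let $U\Subset\Omega$ be simply connected, and $U^\flat=\{\zeta\in U:\cD_{1/2}(\zeta)\not\subset U\}$. Then, for $f$ analytic in $U$,
$$
\int_U|f|^pe^{-p\psi}dm\le C(p,\ve)\int_{U^\flat}|f|^pe^{-p\psi}dm.
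$$
\end{lem}

\begin{proof}
Let $\Phi:U\to\D$ be conformal, and put
$$
w=1-|\Phi|^2,\qquad F=\frac{|f|^pe^{L-p\psi}}{|\Phi'|},\qquad\chi=\chi_{\Omega\setminus U}\in C_c^\infty(U).
$$
Since $\Delta\log F\ge p\ve\rho^{-2}$, we have $\Delta F\ge p\ve\rho^{-2}F$ as distributions. (Replace $|f|^2$ by $|f|^2+\delta$, and let $\delta\to0$.) As $\Delta w\le0$,
$$
p\ve\int\chi wF\rho^{-2}dm\le\int F\Delta(\chi w)\,dm
\le\int F\,(2\nabla\chi\cdot\nabla w+w\Delta\chi)\,dm.
$$
Here $w=r_U|\Phi'|$ and $|\nabla w|\le2w/r_U$, so $wF\asymp|f|^pe^{-p\psi}\rho\,r_U$. On the support of $\chi$ we have $r_U\ge\rho/21$. The derivatives of $\chi$ vanish outside $U^\flat$, and $r_U\le2\rho$ in $U^\flat$. Thus the left side is at least $c\int\chi|f|^pe^{-p\psi}dm$, and the right side is at most $C\int_{U^\flat}|f|^pe^{-p\psi}dm$. Finally, $\chi=1$ on $U\setminus U^\flat$.
\end{proof}

\begin{lem}\label{suffS}
If $L/p-\psi\succ0$, then $[g]_{p,\psi}\le C[\rho\db g]_{p,\psi}$ for all smooth $g$ with $[g]_{p,\psi}<\infty$. The constant depends on $\psi$ only through $\sup\rho^2|\Delta\psi|$ and the constants in Lemma~\ref{crit}.
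\end{lem}

\begin{proof}
Let $p<\infty$. After a bounded change of $\psi$, Lemma~\ref{layer} applies. Take the sets $E_i$ from Lemma~\ref{cells}. In each cell $U$ of $\Omega\setminus E_i$ split $g=f+v$ by Lemma~\ref{local}(ii), and apply Lemma~\ref{layer} to $f$. We get
$$
\int_U|g|^pe^{-p\psi}dm\le C\int_{U^\flat}|g|^pe^{-p\psi}dm
+C_K\,m(U)\sup_U|\rho\db g|^pe^{-p\psi},
$$
with $C$ independent of $\delta$. The cells meeting $Q_j$ have total area at most $C_K\rho(z_j)^2$. Summing over the cells, we obtain
$$
\|g\|_{p,\psi}^p\le C\int_{E_i^+}|g|^pe^{-p\psi}dm+C_K[\rho\db g]^p_{p,\psi},
$$
where $E_i^+=\{z:\cD_{1/2}(z)\cap E_i\ne\emptyset\}$. After averaging over $i$, the first term on the right is at most $C\delta\|g\|_{p,\psi}^p$. Choose $\delta<1/(2C)$ and use \eqref{am}.

Let $p=\infty$. Fix $R$ with $\av\psi_{B(z,R),z}\le-\log2$ for all $z$. Split $g=f+v$ in $V=B(z,R+1)^*$. Since $\log|f|$ is subharmonic, $|f(z)|e^{-\psi(z)}\le\frac12\sup_V|f|e^{-\psi}$. Hence
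$$
|g(z)|e^{-\psi(z)}\le\tfrac12[g]_{\infty,\psi}+C[\rho\db g]_{\infty,\psi},
$$
and we take the supremum over $z$.
\end{proof}

\begin{lem}\label{mero}
If $I(p,\psi)$ holds, then for each $z$ there is $F_z$ meromorphic in $\Omega$, whose only pole is a simple pole at $z$, such that uniformly in $z$
$$
|\res_zF_z|\asymp e^{\psi(z)}\rho(z)^{1-2/p},\qquad
\bigl\|F_z\min(1,|\cdot-z|/\rho(z))\bigr\|_{p,\psi}\lesssim1.
$$
\end{lem}

\begin{proof}
Take $\Psi$ from Lemma~\ref{local}(i) on $\cD_{1/2}(z)$, and $\chi\in C_c^\infty(\cD_{1/2}(z))$ with $\chi=1$ on $\cD_{1/4}(z)$ and $\rho|\nabla\chi|\lesssim1$. Put $g=e^\Psi\rho(z)^{1-2/p}/(\cdot-z)$. Solve $\db v=g\,\db\chi$ with $[v]_{p,\psi}\lesssim1$, and set $F_z=\chi g-v$.
\end{proof}

\begin{lem}\label{peak}
If $\psi-L/p\succ0$, then $I(p,\psi)$ holds, and for each $z$ there is $P_z$ analytic in $\Omega$ with
$$
|P_z(z)|e^{-\psi(z)}\asymp\rho(z)^{-2/p},\qquad\|P_z\|_{p,\psi}\lesssim1.
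$$
\end{lem}

\begin{proof}
Let $p\ge1$. Since $L/p'-(L-\psi)=\psi-L/p$, Lemmas~\ref{dual} and \ref{suffS} give $I(p,\psi)$. Let $u_z$ be the regularization of $\log(|\cdot-z|/\rho(z))$, so that $e^{u_z}\asymp\max(1,|\cdot-z|/\rho(z))$. By \eqref{ltime} and condition (b), $\psi-u_z-L/p\succ0$ uniformly in $z$. Take $F_z$ for the weight $\psi-u_z$, and set $P_z=(\cdot-z)F_z/\rho(z)$.

Let $p<1$. Choose an integer $n$ with $q=np\ge1$. Then $\psi/n-L/q\succ0$, and we let $P_z$ be the $n$-th power of the peak function for the pair $(q,\psi/n)$. By \eqref{lip} there is $c>0$ such that $|P_z|e^{-\psi}\asymp\rho(z)^{-2/p}$ on $\cD_c(z)$. Take a smooth partition of unity $\{\vartheta_k\}$ subordinate to discs $\cD_c(\zeta_k)$ with $\{\zeta_k\}$ separated, and put
$$
v=\sum_kP_{\zeta_k}\,\mathcal C(\vartheta_kf/P_{\zeta_k}).
$$
The $k$-th Cauchy transform is bounded by $C\rho(\zeta_k)^{2/p}\sup_{\cD_c(\zeta_k)}|\rho f|e^{-\psi}$. Since $[\,\cdot\,]^p_{p,\psi}$ is subadditive, the series converges, $[v]_{p,\psi}\lesssim[\rho f]_{p,\psi}$, and $\db v=f$.
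\end{proof}

We turn to necessity. Fix $v_0\in C^\infty(\Omega)$ with $\Delta v_0=e^{-2L}$.

\begin{lem}\label{stab}
If $1\le p<\infty$, then $S(p,\psi)$ implies $S(p,\psi+\ve v_0)$ for small $\ve>0$.
\end{lem}

\begin{proof}
Take the sets $E_i$ from Lemma~\ref{cells}. On each cell $U$ we have $|v_0-\RE\Psi_U|\le C_K$ with $\Psi_U$ analytic. Let $\ve\le\min(1,1/C_K)$ and $\psi_\ve=\psi+\ve v_0$. The implied constants below do not depend on $\delta$ or $\ve$.

For $g\in C_c^\infty(\Omega)$ put $g_U=\chi_{E_i}g1_U\in C_c^\infty(U)$. Applying $S(p,\psi)$ to $g_Ue^{-\ve\Psi_U}$, we get $\|g_U\|_{p,\psi_\ve}\lesssim[\rho\db g_U]_{p,\psi_\ve}$. Each point $\zeta$ in the support of $g_U$ satisfies $\cD_{1/21}(\zeta)\subset U$, so each $Q_j$ meets boundedly many of these supports. Also $\chi_{E_i}=1$ on $Q_j$ unless $j$ belongs to $J_i=\{j:\cD_{1/2}(z_j)\cap E_i\ne\emptyset\}$. Summing over the cells, we find
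$$
\|g\|^p_{p,\psi_\ve}\lesssim[\rho\db g]^p_{p,\psi_\ve}+\sum_{j\in J_i}\rho(z_j)^2\sup_{Q_j}|g|^pe^{-p\psi_\ve}.
$$
Averaging over $i$ and using \eqref{am}, we obtain
$$
[g]^p_{p,\psi_\ve}\lesssim[\rho\db g]^p_{p,\psi_\ve}+\delta[g]^p_{p,\psi_\ve}.
$$
It remains to take $\delta$ small.
\end{proof}

\begin{lem}\label{jensen}
Suppose $I(p,\psi)$ holds. For $R\ge1$ and $z\in\Omega$ there is a simply connected $U\supset B(z,R)$, of size bounded in terms of $R$, with
$$
\av{\psi-L/p}_{U,z}\ge\frac1p\log R-\Bigl(1-\frac1p\Bigr)\log\frac{r_U(z)}{\rho(z)}-C,
$$
where $C$ does not depend on $R$ or $z$.
\end{lem}

\begin{proof}
Let $F=F_z$ be given by Lemma~\ref{mero}, and let $p<\infty$. Since $\rho|\nabla\sigma_z|\lesssim1$, the coarea formula and Sard's theorem give a regular value $s\in(R+1,2R+1)$ of $\sigma_z$ with
$$
\int_{\sigma_z=s}|F|^pe^{L-p\psi}|d\zeta|\le C/R.
$$
Let $U$ be the filling of the component of $\{\sigma_z<s\}$ containing $z$. It is a smooth Jordan domain, and its size is bounded by \eqref{fill}. Let $f:\D\to U$ be conformal, $f(0)=z$. The analytic function $wF(f(w))$ equals $\res_zF/f'(0)$ at the origin. By subharmonicity and by concavity of the logarithm,
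\begin{align*}
p\log|\res_zF|+(1-p)\log r_U(z)
&\le\frac1{2\pi}\int_{|w|=1}\log\bigl(|F\circ f|^p|f'|\bigr)|dw|\\
&\le\log\frac CR+\int(p\psi-L)\,d\omega_{U,z}.
\end{align*}
Inserting the value of the residue proves the claim. For $p=\infty$ take any regular value $s$ in the same interval, and use $\log|F|\le\psi+C$ on $\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dbar}]
Sufficiency is contained in Lemmas~\ref{suffS} and \ref{peak}.

(A) Suppose $I(p,\psi)$ holds. If $p\le1$, then, since $r_U(z)\ge\rho(z)/2$, Lemma~\ref{jensen} with large $R$ gives condition (c) for $\psi-L/p$. If $p>1$, then Lemmas~\ref{dual} and \ref{stab} give $I(p,\psi-\ve v_0)$ for some $\ve>0$. Applying Lemma~\ref{jensen} to this weight and using \eqref{robin}, we obtain
$$
\av{\psi-L/p}_{U,z}\ge c\ve\tau(U,z)-5\sqrt{\tau(U,z)}-C.
$$
For large $R$ this exceeds $1$, by Lemma~\ref{time}(ii). So $\psi-L/p\succ0$ in both cases.

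(B) Suppose $S(p,\psi)$ holds. If $p\ge1$, use Lemma~\ref{dual} and (A). If $p<1$, let $q=np\ge1$ with $n$ an integer. Applying $S(p,\psi)$ to $g^n$ and using H\"older's inequality, we get
$$
[g]^n_{q,\psi/n}\lesssim[g]_{q,\psi/n}^{n-1}[\rho\db g]_{q,\psi/n}.
$$
Thus $S(q,\psi/n)$ holds, and $(L/p-\psi)/n=L/q-\psi/n\succ0$.
\end{proof}

\section{Separated sets}\label{sep}

In this section and the next we write $h$ for $\widetilde h$, as Lemma~\ref{reg} permits. By Proposition~\ref{pos} and Lemma~\ref{peak}, $I(p,h)$ holds, and we have peak functions $P_z\in A^p_h(\Omega)$. If $\Gamma$ is a finite union of separated sets, then clearly
\begin{equation}\label{upper}
\|g\|_{p,h,\Gamma}\lesssim[g]_{p,h}.
\end{equation}

\begin{lem}\label{red}
{\rm(i)} Interpolation sets are separated.

{\rm(ii)} For $p<\infty$, sampling sets are finite unions of separated sets.

{\rm(iii)} Each sampling set has a separated sampling subset.
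\end{lem}

\begin{proof}
For (i), interpolate the indicator of a point and apply \eqref{lip}.

For (ii), \eqref{lip} gives $|P_z|e^{-h}\gtrsim\rho(z)^{-2/p}$ on $\cD_c(z)$ for a fixed $c$. So the numbers $\card(\Gamma\cap\cD_c(z))$ are bounded, which is equivalent to the claim.

For (iii), let $\Gamma^*$ be a maximal subset of $\Gamma$ separated with constant $\ve$. Assign to each $\lambda\in\Gamma$ a point $\lambda^*\in\Gamma^*$ with $\lambda\in\cD_{2\ve}(\lambda^*)$. If $p<\infty$, then by (ii) each point of $\Gamma^*$ is used a bounded number of times, and the discs $\cD_{1/2}(\lambda^*)$ have bounded overlap, uniformly in $\ve$. Hence for every $p$, by \eqref{lip},
$$
\|f\|_{p,h}\lesssim\|f\|_{p,h,\Gamma}\lesssim\|f\|_{p,h,\Gamma^*}+\ve\|f\|_{p,h}.
$$
Take $\ve$ small.
\end{proof}

Now let $\Gamma$ be separated. Take $T$ and $u$ from Lemma~\ref{reg}(ii), and put $\psi=h-u$. Fix $c\le1/4$ so that the discs $\cD_c(\lambda)$, $\lambda\in\Gamma$, are disjoint. We have $|T|\lesssim e^u$ everywhere, and $|T|\asymp e^u$ outside the discs $\cD_{c/2}(\lambda)$. Applying \eqref{max} in each $\cD_c(\lambda)$, we obtain for smooth $g$
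\begin{equation}\label{div}
[Tg]_{p,h}\lesssim[g]_{p,\psi}\lesssim[Tg]_{p,h}+[\rho\db g]_{p,\psi}.
\end{equation}

Choose $\chi_\lambda\in C_c^\infty(\cD_c(\lambda))$ with $\chi_\lambda=1$ on $\cD_{c/2}(\lambda)$ and $\rho|\nabla\chi_\lambda|\lesssim1$. Let $\Psi_\lambda$ be given by Lemma~\ref{local}(i) for $h$ on $\cD_{1/2}(\lambda)$. For a function $a$ on $\Gamma$, the function
$$
\cE a=\sum_{\lambda\in\Gamma}a(\lambda)\chi_\lambda e^{\Psi_\lambda-\Psi_\lambda(\lambda)}
$$
equals $a$ on $\Gamma$, is analytic near $\Gamma$, and satisfies
\begin{equation}\label{ext}
[\cE a]_{p,h}+[\rho T^{-1}\db\cE a]_{p,\psi}\lesssim\|a\|_{p,h,\Gamma}.
\end{equation}

\section{Sampling and interpolation theorems}\label{main}

We keep the notation of the previous section. Note that $\psi-L/p=\varphi-u$.

\begin{prop}\label{PS}
A separated set $\Gamma$ is sampling if and only if $S(p,\psi)$ holds.
\end{prop}

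\begin{proof}
(A) Let $\Gamma$ be sampling, and let $g\in C_c^\infty(\Omega)$. By $I(p,h)$, solve $\db w=T\db g$ with $[w]_{p,h}\lesssim[\rho\db g]_{p,\psi}$. Then $f=Tg-w$ belongs to $A^p_h(\Omega)$ and equals $-w$ on $\Gamma$. By \eqref{am} and \eqref{upper}, $[f]_{p,h}\lesssim\|w\|_{p,h,\Gamma}\lesssim[w]_{p,h}$. Hence $[Tg]_{p,h}\lesssim[\rho\db g]_{p,\psi}$, and \eqref{div} gives $S(p,\psi)$.

(B) Let $S(p,\psi)$ hold. Take $f\in A^p_h(\Omega)$ and $a=f|_\Gamma$. The function $g=(f-\cE a)/T$ is smooth. By \eqref{ext} and \eqref{div}, $[\rho\db g]_{p,\psi}\lesssim\|a\|_{p,h,\Gamma}$ and $[g]_{p,\psi}<\infty$. Theorem~\ref{dbar} and Lemma~\ref{suffS} give $[g]_{p,\psi}\lesssim\|a\|_{p,h,\Gamma}$. Since $f=Tg+\cE a$, we get $\|f\|_{p,h}\lesssim\|f\|_{p,h,\Gamma}$. The opposite inequality is \eqref{upper}.
\end{proof}

\begin{prop}\label{PI}
A separated set $\Gamma$ is an interpolation set if and only if $I(p,\psi)$ holds.
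\end{prop}

\begin{proof}
(A) Let $\Gamma$ be an interpolation set, and let $f$ be smooth with $[\rho f]_{p,\psi}\le1$. By $I(p,h)$, solve $\db w=Tf$ with $[w]_{p,h}\lesssim1$. By \eqref{upper} there is an analytic $F$ with $F=w$ on $\Gamma$ and $[F]_{p,h}\lesssim1$. Put $v=(w-F)/T$. If $\db v_\lambda=f$ near $\lambda\in\Gamma$, then $w-F-Tv_\lambda$ is analytic there and vanishes at $\lambda$. So $v$ is smooth and $\db v=f$. By \eqref{div}, $[v]_{p,\psi}\lesssim1$.

(B) Let $I(p,\psi)$ hold. Given $a$, use \eqref{ext} to solve $\db v=T^{-1}\db\cE a$ with $[v]_{p,\psi}\lesssim\|a\|_{p,h,\Gamma}$. Then $\cE a-Tv$ is analytic, equals $a$ on $\Gamma$, and has the required norm.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{samp} and \ref{intp}]
For separated $\Gamma$, Theorem~\ref{dbar} and Corollary~\ref{dens} show that $S(p,\psi)$ is equivalent to $D^-(\Gamma)>1$, and that $I(p,\psi)$ is equivalent to $D^+(\Gamma)<1$. Combine this with Propositions~\ref{PS} and \ref{PI}, Lemma~\ref{red}, and \eqref{upper}.
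\end{proof}

\section{Radial and slowly varying weights}\label{rad}

\begin{proof}[Proof of Theorem~\ref{radial}]
The function $h$ is continuous, so $\mu$ has no atoms and $\rho>0$. For each $\ell$ the set $X_\ell=\{z:|z|\le\ell\rho(z)\}$ is compact in $\Omega$; in the disc this follows from $\rho(z)\le1-|z|$.

Let $V$ be as in (M), and let $z\in V$. If the circle $|\zeta|=|z|$ meets $\partial V$, then $\rho(z)\ge\min_{\partial V}\rho$. Otherwise this circle lies in $V$. Then each $\zeta\in\partial V$ satisfies $|\zeta|\le\diam V\le\ell\rho(\zeta)$. So $V$ lies in the convex hull of $X_\ell$, where $\rho\asymp1$. This proves (M).

If $z\notin X_1$ and $t\le1/4$, then $\cD_1(z)$ contains at least $c/t$ disjoint rotations of $\cD_t(z)$. Hence $\mu(\cD_t(z))\lesssim t$ for $t\le1/2$, and
$$
0\le\widehat h(z)-h(z)\le\frac1{2\pi}\int_0^{1/2}\mu(\cD_t(z))\frac{dt}t\lesssim1.
$$
On $X_1$ the difference is bounded by continuity.
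\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
For $r\le R$ and $z$ outside a compact set depending on $R$, we have $\mu(\cD(z,r\varrho(z)))\asymp r^2$. Hence $\rho\asymp\varrho$, $\widehat h-h$ is bounded, and \eqref{inf} holds. Let $V$ be as in (M). If $\partial V$ contains a point $z$ outside a suitable compact set $X(\ell)$, then $\rho\asymp\rho(z)$ on $V$. Otherwise $V$ lies in the convex hull of $X(\ell)$. So $h$ is admissible.

Let $\psi=\pm(\varphi-u_\Gamma)$, $D=\cD(z,r\varrho(z))$, and $n(z,r)=\int_D\Delta\psi\,dm$. Regularization moves mass by $O(\varrho)$, and $\rho|\nabla L|\lesssim1$. So for $r\ge1$ and $z$ close enough to $\partial\Omega$,
$$
n(z,r)=\pm\bigl(\mu(D)-2\pi\card(\Gamma\cap D)\bigr)+O(r),
$$
with a constant independent of $r$. By Corollary~\ref{dens}, it suffices to show that $\psi\succ0$ if and only if
\begin{equation}\label{discs}
\liminf_{r\to\infty}\liminf_{z\to\partial\Omega}n(z,r)/r^2>0.
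\end{equation}

A bounded $b\in\cW$ satisfies $\rho|\nabla b|\lesssim1$, so $\int_D\Delta b\,dm=O(r)$. Thus (a) implies \eqref{discs}.

Conversely, for $U=\cD(z,R\varrho(z))$ we have $\av\psi_{U,z}=\frac1{2\pi}\int_0^Rn(z,r)\,dr/r$. By \eqref{discs} and Fatou's lemma, for a large fixed $R$ this exceeds $1$ for all $z$ outside a compact set $X$. Choose a smooth subharmonic $v$ whose Laplacian has compact support and is so large near $X$ that $\av{\psi+v}_{\cD_{1/2}(z),z}\ge1$ for $z\in X$. Then $\psi+v$ satisfies (c), and hence (b). By \eqref{ltime}, $\av v_{U,z}\lesssim1+\sqrt\tau$ for all $U$ and $z$. So $\psi$ satisfies (b).
\end{proof}

\section{A counterexample}\label{ex}

We place in the disc a sequence of wells, each modelled on the weight of \cite{BL}, and use the magnetic Hardy inequality of Laptev and Weidl \cite{LW}.

\begin{proof}[Proof of Theorem~\ref{counter}]
For large $j$ put $w_j=1-2^{-j}$, $r_j=8^{-j}$, $\delta_j=e^{-j}r_j/4$, and
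$$
\varrho(z)=\frac12\min\Bigl\{(1-|z|)^2,\ \inf_j\Bigl(\frac{\delta_j}j+(|z-w_j|-\delta_j)_+\Bigr)\Bigr\}.
$$
This function is $1$-Lipschitz, and we let it play the role of $\rho$. This is legitimate for Lemmas~\ref{local}, \ref{reg}(ii) and \ref{dual}, which do not use (M). The proof of Proposition~\ref{PI} needs in addition only that $h\in\cW$ and that $I(p,h)$ holds.

Consider the annuli
$$
A_j=\{4\delta_j<|z-w_j|<r_j\}\subset A_j'=\{2\delta_j<|z-w_j|<2r_j\}.
$$
We have $\varrho\asymp|z-w_j|$ on $A_j'$, and $\int_{\cD(w_j,\delta_j)}\varrho^{-2}dm=4\pi j^2$. Choose a smooth $\beta$ with $0\le\beta\lesssim\varrho^{-2}$ such that $\beta\asymp\varrho^{-2}$ outside $\bigcup A_j'$, $\beta=0$ on each $A_j$, and $\int_{A_j'}\beta\,dm\le\pi/2$. Multiplying $\beta$ inside $\cD(w_j,\delta_j)$ by smooth factors $1+O(j^{-2})$, we obtain $\beta_1$ and $\beta_2$ such that
$$
\frac1{2\pi}\int_{\cD(w_j,4\delta_j)}\beta_1\,dm\in\frac12+\Z,\qquad
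\frac1{2\pi}\int_{\cD(w_j,4\delta_j)}\beta_2\,dm\in\Z.
$$
Let $\Delta\psi_i=\beta_i$. Let $\Gamma$ be the set of centers from Section~\ref{loc}, constructed for $\varrho$. Then $\Delta u_\Gamma\asymp\varrho^{-2}$. The weights $h_i=\psi_i+u_\Gamma$ have the stated Laplacians, and their scale functions are comparable to $\varrho$.

For smooth real $\psi$ put $X=\partial_x-i\psi_y$ and $Y=\partial_y+i\psi_x$. For $g\in C_c^\infty$ and $F=ge^\psi$ we have $2e^\psi\db g=(X+iY)F$. Since $[X,Y]=i\Delta\psi$, integration by parts gives
\begin{equation}\label{BK}
4\int|\db g|^2e^{2\psi}dm=\int\bigl(|XF|^2+|YF|^2+|F|^2\Delta\psi\bigr)dm.
\end{equation}
With $\psi=h_i$, this and \eqref{am} give $S(2,L-h_i)$, and hence $I(2,h_i)$. By Proposition~\ref{PI} and Lemma~\ref{dual}, $\Gamma$ is an interpolation set for $A^2_{h_i}(\D)$ if and only if $S(2,L-\psi_i)$ holds.

Let $\psi=\psi_1$. In polar coordinates about $w_j$,
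$$
|XF|^2+|YF|^2\ge r^{-2}|(\partial_\theta+ir\psi_r)F|^2.
$$
The mean of $r\psi_r$ over the circle of radius $r$ is $\alpha=\frac1{2\pi}\int_{\cD(w_j,r)}\beta_1\,dm$. For circles in $A_j'$ we have $\dist(\alpha,\Z)\ge1/4$. Multiplying $F$ by a unimodular function of $\theta$, we may replace $r\psi_r$ by $\alpha$. Then Fourier series give
$$
\int_0^{2\pi}|(\partial_\theta+ir\psi_r)F|^2d\theta\ge\frac1{16}\int_0^{2\pi}|F|^2d\theta.
$$
Thus the right side of \eqref{BK} is at least $c\int|F|^2\varrho^{-2}dm$, and $S(2,L-\psi_1)$ holds.

On $A_j$ the function $\psi_2$ is harmonic with integer flux, so $e^{-\psi_2}=|F_j|$ for some $F_j$ analytic in $A_j$. Fix a nonzero $\xi\in C_c^\infty(0,1)$, and put
$$
g_j=F_j\,\xi\Bigl(\frac1j\log\frac{|z-w_j|}{4\delta_j}\Bigr)\in C_c^\infty(A_j).
$$
Then $[g_j]^2_{2,L-\psi_2}\asymp j$, while $[\varrho\db g_j]^2_{2,L-\psi_2}\lesssim1/j$. So $S(2,L-\psi_2)$ fails.
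\end{proof}

On domains $U\Subset A_j$ the functions $\psi_1$ and $\log|z-w_j|$ are harmonic. So for the weight $h_1$ we have $H=N_\Gamma+O(1)$ on arbitrarily large balls, and $\Gamma$ is an interpolation set with $D^+(\Gamma)\ge1$. Thus Theorem~\ref{intp} is false without (M).

\end{document}
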